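\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem*{mainthm}{Main theorem}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\cO}{\mathcal O}
\DeclareMathOperator{\length}{length}

\title{Twisted Alexander polynomials and nested presentations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Kitano, Suzuki and Wada showed that a surjection $G\to G'$ makes the twisted
Alexander polynomial of $G$ a multiple of that of $G'$. We prove this in full
generality with no computation, by presenting the two groups so that one
Alexander matrix is a submatrix of the other. A second short argument starts
from the bare definition and shows at once that the polynomial is well defined
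and that the divisibility holds.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be a finitely presentable group, $\alpha\colon G\to\Z^l$ a surjective
homomorphism, and $\rho\colon G\to GL(n;R)$ a representation over a unique
factorization domain. To these data Wada \cite{Wada} attached a rational
expression $\Delta_{G,\rho}$ in $l$ variables, the twisted Alexander
polynomial.

Assume now that $\alpha$ and $\rho$ are pulled back from $\alpha'$ and $\rho'$
along a surjection $\varphi$ of $G$ onto a finitely presentable group $G'$. The
purpose of this note is to simplify the proof of the following theorem of
Kitano, Suzuki and Wada \cite{KSW}.

\begin{mainthm}
$\Delta_{G',\rho'}$ divides $\Delta_{G,\rho}$.
\end{mainthm}

For the classical Alexander polynomial this is an old result; see \cite{CF}.

The proof is in \S\ref{sec:main}. It consists of writing down two presentations
on the same generators, with the relators of $G$ listed among those of $G'$.
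Every minor that enters $\Delta_{G,\rho}$ then also enters $\Delta_{G',\rho'}$.
No derivative is evaluated, and no determinant identity, homology or torsion is
used. The one result quoted is that $\Delta_{G,\rho}$ is well defined, which the
statement itself presupposes. Earlier arguments and the origin of the device are
discussed after the proof.

To show that no work is hidden in that one result, we give in
\S\ref{sec:crossed} an independent proof which does not assume it and obtains it
along the way. The last section contains an example.

\section{Twisted Alexander polynomial}\label{sec:def}

We fix notation, following \cite{Wada}. Write $\Z^l$, where $l\ge1$,
multiplicatively with basis $t_1,\dots,t_l$. The ring
$\Lambda=R[t_1^{\pm1},\dots,t_l^{\pm1}]$ is a unique factorization domain; let
$K$ be its field of fractions.

Take a finite presentation
\[
G=\langle x_1,\dots,x_u\mid r_1,\dots,r_v\rangle,
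\]
and let $F$ be the free group on its generators. The composite of $F\to G$ with
$g\mapsto\alpha(g)\rho(g)$ extends to a ring homomorphism
$\Phi\colon\Z[F]\to M(n;\Lambda)$. The \emph{Alexander matrix} is the
$nv\times nu$ matrix
\[
M=\left(\Phi\Bigl(\frac{\partial r_i}{\partial x_k}\Bigr)\right)_{i,k},
\]
where $\partial/\partial x_k$ is the Fox derivative \cite{Fox}. Thus each
relator contributes $n$ rows, which depend only on that relator and on $\Phi$.

Choose $j$ with $\det\Phi(x_j-1)\ne0$. Any $j$ with $\alpha(x_j)\neq1$ will do,
since the determinant is then a polynomial in the monomial $\alpha(x_j)$ with
constant term $\pm1$. Let $M_j$ be $M$ without its $j$-th block of $n$ columns.

For a matrix $X$ over $\Lambda$ with $c$ columns, let $d(X)$ be the greatest
common divisor of its $c\times c$ minors. As usual $d(X)=0$ if there are fewer
than $c$ rows, and $d(X)=1$ if $c=0$. The \emph{twisted Alexander polynomial} is
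\begin{equation}\label{eq:def}
\Delta_{G,\rho}=\frac{d(M_j)}{\det\Phi(x_j-1)}\in K .
\end{equation}
It is well defined: up to a unit of $\Lambda$, the fraction \eqref{eq:def}
depends neither on the finite presentation nor on $j$. This is due to Wada
\cite{Wada}, and it is reproved in \S\ref{sec:crossed}.

\section{Main theorem and the proof by nested presentations}\label{sec:main}

Here is the precise statement, which is Theorem 3.1 of \cite{KSW}.

\begin{theorem}\label{thm:main}
Let $\varphi\colon G\to G'$ be a surjective homomorphism of finitely presentable
groups. Let $\alpha'\colon G'\to\Z^l$ be a surjective homomorphism and
$\rho'\colon G'\to GL(n;R)$ any representation over a unique factorization
domain. Put $\alpha=\alpha'\circ\varphi$ and $\rho=\rho'\circ\varphi$. Then
\[
\Delta_{G,\rho}=Q\,\Delta_{G',\rho'}\qquad\text{for some }Q\in\Lambda .
\]
\end{theorem}

\begin{proof}
Take finite presentations $G=\langle\mathbf x\mid\mathbf r\rangle$ and
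$G'=\langle\mathbf y\mid\mathbf s\rangle$, where boldface letters denote lists.
Choose words $\mathbf a$ in $\mathbf y$ representing $\varphi(\mathbf x)$ and,
$\varphi$ being onto, words $\mathbf b$ in $\mathbf x$ with
$\varphi(\mathbf b)=\mathbf y$. Then
\begin{align*}
G&=\langle\,\mathbf x,\mathbf y\mid \mathbf r,\ \mathbf y=\mathbf b\,\rangle,\\
G'&=\langle\,\mathbf x,\mathbf y\mid \mathbf r,\ \mathbf y=\mathbf b,\
\mathbf s,\ \mathbf x=\mathbf a\,\rangle .
\end{align*}
The first line only gives new names to the elements $\mathbf b$ of $G$. The
second gives new names to the elements $\mathbf a$ of $G'$, and also lists
$\mathbf r$ and $\mathbf y=\mathbf b$, which already hold in $G'$.

Since $\varphi$ sends each generator to the generator of the same name, the two
presentations have the same $\Phi$. So we may use the same $j$ for both, the
denominators in \eqref{eq:def} agree, and the matrix $M_j$ of $G$ consists of
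some of the rows of the matrix $M'_j$ of $G'$. Every minor of $M_j$ is therefore
a minor of $M'_j$, and $d(M'_j)$ divides $d(M_j)$.
\end{proof}

Let us compare this with earlier proofs. The algebraic proof in
\cite[\S3]{KSW} also chooses convenient presentations, and so also relies on the
well-definedness of \eqref{eq:def}. It takes a finite presentation of $G'$ on
the images of the generators of $G$ and expands each relator of $G$ as a product
of conjugates of relators of $G'$. It then differentiates these products to
factor one Alexander matrix through the other, and applies the Cauchy--Binet
formula. The expansion, the differentiation and the Cauchy--Binet formula are
all absent above. The torsion proof in \cite[\S4]{KSW} concerns only knot groups
and acyclic unimodular representations over a field.

One can also argue homologically, since $\varphi$ induces a surjection on
twisted $H_1$ and an isomorphism on twisted $H_0$. That route needs the
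multiplicativity of orders of modules, and the theorem of Kirk and Livingston
\cite{KL} expressing \eqref{eq:def} as a ratio of two orders. See \cite{FV} for
this theory over Noetherian unique factorization domains.

The device in our proof is not new. Merging two generating sets is the standard
step in the proofs of Tietze's theorem (see \cite{CF}) and of B.~H.~Neumann's
lemma that finite presentability does not depend on the finite generating set
\cite{Neumann}. That extra relators give extra rows is the folklore explanation
of the divisibility of classical Alexander polynomials. Our point is that
Theorem \ref{thm:main} needs nothing more. We do not know a written account of
this for the twisted polynomial, though experts may well have noticed it.

\section{Another proof from the view point of crossed homomorphisms}
\label{sec:crossed}

This section is independent of the proof above and does not assume that
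\eqref{eq:def} is well defined. We describe the multiplicity of each prime in
\eqref{eq:def} without reference to a presentation. The resulting formula is a
local, dual form of the theorem of Kirk and Livingston \cite{KL}. Reading the
Alexander matrix as a system of equations for crossed homomorphisms is
classical; for twisted versions compare Silver and Williams \cite{SW1,SW2}.

Fix a prime element $p$ of $\Lambda$. Let $\nu(f)$ be the multiplicity of $p$ in
$f\in K$, with $\nu(0)=\infty$. Then $\cO=\{f\in K\mid\nu(f)\ge0\}$ is a
discrete valuation ring, whether or not $R$ is Noetherian. Put $T=K/\cO$. All
lengths are lengths of $\cO$-modules and may be infinite.

The group $G$ acts on the column vectors $W=T^n$ through the matrices
$\alpha(g)\rho(g)$. A \emph{crossed homomorphism} is a map $f\colon G\to W$ with
$f(gh)=f(g)+gf(h)$. It is \emph{principal} if $f(g)=gw-w$ for some $w\in W$. As
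usual $H^1(G;W)$ is the module of crossed homomorphisms modulo principal ones,
and $H^0(G;W)$ is the module of fixed vectors.

\begin{proposition}\label{prop:length}
For every finite presentation of $G$ and every $j$ with
$\det\Phi(x_j-1)\neq0$,
\[
\nu\left(\frac{d(M_j)}{\det\Phi(x_j-1)}\right)
=\length H^1(G;W)-\length H^0(G;W),
\]
and the last length is finite.
\end{proposition}

The right side involves neither the presentation nor $j$, and an element of $K$
is determined up to a unit of $\Lambda$ by its multiplicities. So the
proposition shows that $\Delta_{G,\rho}$ is well defined. We begin with some
linear algebra.

\begin{lemma}\label{lem:kernel}
Let $X$ be a matrix over $\Lambda$ with $c$ columns. The kernel of $X$ on $T^c$
has length $\nu(d(X))$. If $X$ is square and $\det X\ne0$, then $X$ maps $T^c$
onto itself.
\end{lemma}

\begin{proof}
Adding zero rows, we may assume there are at least $c$ rows. Elementary row and
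column operations over $\cO$ make $X$ diagonal. They preserve the length of the
kernel, surjectivity, and the least value of $\nu$ on the $c\times c$ minors. It
remains to consider multiplication on $T$ by a single $e\in\cO$. If $e\ne0$, it
is onto and its kernel $e^{-1}\cO/\cO$ has length $\nu(e)$. If $e=0$, its kernel
$T$ has infinite length.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop:length}]
A map $f$ is a crossed homomorphism exactly when $g\mapsto(f(g),g)$ is a
homomorphism $G\to W\rtimes G$. Given $w_1,\dots,w_u\in W$, the product rule for
Fox derivatives shows that the homomorphism $F\to W\rtimes G$ with
$x_k\mapsto(w_k,x_k)$ is
\[
r\longmapsto
\Bigl(\sum_k\Phi\Bigl(\frac{\partial r}{\partial x_k}\Bigr)w_k,\ r\Bigr).
\]
It factors through $G$ if and only if $M$ annihilates $(w_1,\dots,w_u)$. Hence
the kernel of $M_j$ on $W^{u-1}$ is the module of crossed homomorphisms with
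$f(x_j)=0$.

Consider the sequence
\[
0\to H^0(G;W)\to\ker\Phi(x_j-1)\to\ker M_j\to H^1(G;W)\to0,
\]
whose middle map sends $w\in W$ to $g\mapsto gw-w$. It is exact at the first
three modules by the definitions. It is exact at the last because $\Phi(x_j-1)$
maps $W$ onto itself, so that any $f$ can be made to vanish at $x_j$ by
subtracting a principal crossed homomorphism. By Lemma \ref{lem:kernel} the two
kernels have lengths $\nu(\det\Phi(x_j-1))<\infty$ and $\nu(d(M_j))$.
Additivity of length gives the formula.
\end{proof}

\begin{proof}[Second proof of Theorem \ref{thm:main}]
The group $G$ acts on $W$ through the surjection $\varphi$. Hence
$H^0(G;W)=H^0(G';W)$, and a crossed homomorphism $f$ of $G'$ is principal as
soon as $f\circ\varphi$ is. So $H^1(G';W)$ embeds in $H^1(G;W)$, and Proposition
\ref{prop:length} gives
\[
\nu(\Delta_{G,\rho})\ge\nu(\Delta_{G',\rho'})
\]
for every prime $p$. If $\Delta_{G',\rho'}\ne0$, this says that the quotient
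lies in $\Lambda$. If $\Delta_{G',\rho'}=0$, the inequality for any one prime,
say $t_1-1$, gives $\Delta_{G,\rho}=0$.
\end{proof}

\begin{remark}
This proof also identifies the quotient. If $\Delta_{G,\rho}\neq0$, the
multiplicity of $p$ in $Q$ is the length of $H^1(G;W)/\varphi^*H^1(G';W)$.
\end{remark}

\section{An example}

The groups of the $(2,9)$ torus knot and of the trefoil are
\[
G=\langle x,y\mid xy^3xy^{-6}\rangle,\qquad
G'=\langle x,y\mid x^2y^{-3}\rangle ;
\]
the first relator is $z^2y^{-9}$ with $z=xy^3$. It holds in $G'$, so
\[
G'=\langle x,y\mid xy^3xy^{-6},\ x^2y^{-3}\rangle
\]
is a quotient of $G$, and the presentations are nested. Let $\alpha'(x)=t^3$ and
$\alpha'(y)=t^2$, and let $\rho'$ be any representation of $G'$. Put
$X=t^3\rho'(x)$ and $Y=t^2\rho'(y)$, so that $Y^3=X^2$. Deleting the columns of
$y$ leaves
\[
M_2=\begin{pmatrix}1+X^3\end{pmatrix},\qquad
M_2'=\begin{pmatrix}1+X^3\\ 1+X\end{pmatrix},
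\]
and both denominators are $\det(Y-1)$. Here $d(M_2)=\det(1+X^3)$ is itself one
of the minors of $M_2'$. The one-relator presentation of $G'$ gives
$d(M_2')=\det(1+X)$ up to a unit, so $Q=\det(1-X+X^2)$. For the trivial
one-dimensional representation this is $1-t^3+t^6$, the quotient of the two
classical Alexander polynomials.

\begin{thebibliography}{99}

\bibitem{CF}
R.~H. Crowell and R.~H. Fox, \emph{Introduction to knot theory}, Graduate Texts
in Mathematics 57, Springer, 1977.

\bibitem{Fox}
R.~H. Fox, \emph{Free differential calculus. I}, Ann. of Math. 57 (1953),
547--560.

\bibitem{FV}
S.~Friedl and S.~Vidussi, \emph{A survey of twisted Alexander polynomials},
arXiv:0905.0591.

\bibitem{KL}
P.~Kirk and C.~Livingston, \emph{Twisted Alexander invariants, Reidemeister
torsion, and Casson--Gordon invariants}, Topology 38 (1999), 635--661.

\bibitem{KSW}
T.~Kitano, M.~Suzuki and M.~Wada, \emph{Twisted Alexander polynomials and
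surjectivity of a group homomorphism}, Algebr. Geom. Topol. 5 (2005),
1315--1324. Erratum (concerning the examples), ibid. 11 (2011), 2937--2939.

\bibitem{Neumann}
B.~H. Neumann, \emph{Some remarks on infinite groups}, J. London Math. Soc. 12
(1937), 120--127.

\bibitem{SW1}
D.~S. Silver and S.~G. Williams, \emph{Crowell's derived group and twisted
polynomials}, arXiv:math/0506339.

\bibitem{SW2}
D.~S. Silver and S.~G. Williams, \emph{On a theorem of Burde and de Rham},
J. Knot Theory Ramifications 20 (2011), 713--720.

\bibitem{Wada}
M.~Wada, \emph{Twisted Alexander polynomial for finitely presentable groups},
Topology 33 (1994), 241--256.

\end{thebibliography}

\end{document}
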